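\documentclass[11pt]{scrartcl}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Emax}{\overline{\mathbb{E}}}
\newcommand{\Emin}{\underline{\mathbb{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Occ}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Sharp dynamical Gibbs-non-Gibbs transitions in Widom-Rowlinson models on trees}
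\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study the soft-core Widom-Rowlinson model with repulsion $\beta$ and activity $\lambda$ on the Cayley tree of order $d$, under independent spin flips which leave the holes in place. Bergmann, Kissel and K\"ulske proved that the bad configurations of the time-evolved intermediate measure have full measure if $d\geq4$ and if $\beta$, $\lambda$ and the time are large.

We treat all $d\geq 2$, all $\beta,\lambda>0$, and all initial Gibbs measures which are homogeneous Markov chains. We show that the measure of the set of bad configurations jumps from zero to one at a single time $t_b$. This time is finite if and only if the static model has a phase transition, which happens exactly above an explicit critical activity. For the intermediate measure we find the precise asymptotics of $t_b$ at that activity. We also compute the time $t_g$ at which the first bad configuration appears. It is the same for all Gibbs measures, and the Gibbs property is never recovered.
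\end{abstract}

\section{Introduction}

A Gibbs measure which is subjected to independent spin flips may lose the Gibbs property in finite time. This was discovered for the low-temperature Ising model on the lattice in \cite{EFHR}. The loss is witnessed by \emph{bad configurations}, at which the conditional probabilities of the evolved measure have a discontinuity that cannot be removed. One then wants to know when the first bad configuration appears, and when bad configurations become typical.

On trees the answers may depend on the initial Gibbs measure. For the Ising model it was shown in \cite{EEIK} that all configurations eventually become bad for the free state, while the plus state loses the Gibbs property and later regains it. Recently \cite{BKS} extended the recovery to stable states of general finite-alphabet models, and proved total badness for unstable states of a Potts model. The dynamics in these papers mixes all spin values.

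In the Widom-Rowlinson model only the signs of the particles are flipped, and the holes are conserved. With hard-core interaction this leads to bad configurations of full measure, in the continuum \cite{JK} and on the lattice \cite{KK}.

The soft-core model on the Cayley tree of order $d$ was studied in equilibrium in \cite{KKR}, and under the dynamics by Bergmann, Kissel and K\"ulske \cite{BKK}. The main theorem of \cite{BKK} concerns the intermediate measure $\mu^\#$. It states that for $d\geq4$, sufficiently large repulsion and activity, and sufficiently large times, almost every configuration is bad. In the opposite direction, \cite{BKK} proves Gibbsianness at short times and almost sure goodness at small activity. The cases $d=2,3$ are posed there as an open problem. To our knowledge these are the best results available for this model.

Where exactly in the space of parameters and times do the transitions take place?

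\subsection*{Results and some proof ideas}

Our main result is Theorem \ref{thm:main}. It applies to every $d\geq2$ and to every Gibbs measure which is a homogeneous Markov chain, including the plus and minus states. It says that the bad configurations pass from measure zero to measure one at a single time $t_b$, and that $t_b$ is finite precisely when
\[
e^{-\beta}<\frac{d-1}{d+1}\qquad\text{and}\qquad
\lambda>\frac{(1+1/d)^d}{d-1-(d+1)e^{-\beta}} .
\]
This is also precisely the phase transition region of the static model. Theorem \ref{thm:asymptotics} describes how $t_b$ diverges at the boundary of this region, for the intermediate measure. Theorem \ref{thm:gibbs} gives a formula for the time $t_g$ at which the Gibbs property is lost.

As in \cite{EFHR,EEIK,BKK} we work with two layers. Given the spins at time $t$, the signs at time zero form an Ising model on the occupied sites, in fields $\pm h^t$ which vanish as $t\to\infty$. A configuration turns out to be bad exactly when this Ising model has a phase transition. In zero field the threshold is the one found by Lyons \cite{Lyons}. The main difficulty is to show that the transition survives small fields of arbitrary signs, all the way to that threshold. The occupied clusters contain arbitrarily long pipes and arbitrarily large finite appendices, so the effect of a small field is not uniformly small. In \cite{BKK} this is overcome by finding a regular subtree which outvotes all other branches, and this is the origin of the restrictions on $d$, $\beta$ and $\lambda$. A related persistence result for diluted non-amenable graphs, at weak dilution, is in \cite{HSS}. We instead perturb the random zero-field solution in $L^1$. Concavity shows that its susceptibility is finite, and a distortion estimate shows that rare large perturbations do no more harm than the linearisation predicts.

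Two further ingredients are adapted from other areas. That there is only one transition time follows from a supermartingale property of the influence of the boundary. This is a version for spin flips of an argument of El Alaoui, Eldan, Gheissari and Piana \cite{EEGP} for Gaussian stochastic localisation. To compute $t_g$ we use the change of variables which Sinclair, Srivastava and Thurley \cite{SST} introduced for the antiferromagnetic Ising model. It is odd in the field, and this allows us to treat all patterns of signs at once.

Section \ref{sec:model} introduces the model and states the results. Sections \ref{sec:bad} and \ref{sec:good} contain the proofs on badness and on goodness, and Section \ref{sec:asymptotics} contains the proof of the asymptotics.

\section{Model and main results}\label{sec:model}

\subsection{Definitions and notation}

\subsubsection{The soft-core Widom-Rowlinson model on trees}

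Let $(V,E)$ be the Cayley tree of order $d\geq2$, so that the set $\partial i$ of neighbours of a vertex $i$ has $d+1$ elements. We write $\Lambda_n(i)$ for the ball of radius $n$ around $i$. Configurations are elements of $\Omega=\{-1,0,1\}^V$, and a site is \emph{occupied} if its spin is not zero. For $\beta,\lambda>0$ let $\G$ be the set of Gibbs measures for the formal Hamiltonian
\[
\beta\sum_{\{i,j\}\in E}\ind_{\{\omega_i\omega_j=-1\}}-\log\lambda\sum_{i\in V}\omega_i^2 .
\]
Throughout we abbreviate
\[
q=e^{-\beta},\qquad J=\beta/2,\qquad \theta=\tanh J=\frac{1-q}{1+q}.
\]

\subsubsection{Homogeneous Markov chains and the critical activity}

By a \emph{homogeneous Markov chain} we mean a measure in $\G$ which is a tree-indexed Markov chain and is invariant under all automorphisms. By the theory of boundary laws \cite{Zachary,Georgii,KKR}, these measures correspond bijectively to the positive solutions $(z_+,z_-)$ of
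\begin{equation}\label{eq:bl}
z_\pm=\lambda\left(\frac{1+z_\pm+qz_\mp}{1+z_++z_-}\right)^d .
\end{equation}
With $z_0=1$, the spins $(a,b)$ on an edge have probability proportional to $z_a\,q^{\ind_{\{ab=-1\}}}z_b$. In particular the transition matrix $P$ is strictly positive. There is exactly one solution with $z_+=z_-$. We denote this common value by $\xi$, and the corresponding \emph{intermediate measure} by $\mu^\#$. Its transition matrix satisfies
\begin{equation}\label{eq:p}
P(a,b)=p\,\frac{1+ab\theta}{2}\quad(a,b=\pm1),\qquad p:=\frac{(1+q)\xi}{1+(1+q)\xi}.
\end{equation}
Under $\mu^\#$ the occupied clusters are therefore Galton-Watson trees with binomial offspring law of parameters $d$ and $p$. Set
\[
\lambda_c=\frac{(1+1/d)^d}{d-1-(d+1)q}\quad\text{if }d\theta>1,\qquad \lambda_c=\infty\quad\text{otherwise}.
\]
Note that $d\theta>1$ is equivalent to $q<(d-1)/(d+1)$.

\begin{proposition}\label{prop:static}
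The following are equivalent: \textup{(i)} $\lambda>\lambda_c$; \textup{(ii)} $dp\theta>1$; \textup{(iii)} equation \eqref{eq:bl} has a solution with $z_+\neq z_-$; \textup{(iv)} $|\G|>1$.
\end{proposition}

The implication from (i) to (iii) is proved in \cite[Section 4]{KKR}. The converse is proved there for $d=2,3$ and conjectured for $d\geq4$. As we know no reference for it, we give a proof in Subsection \ref{subsec:threshold}.

\subsubsection{Time evolution, good and bad configurations}

The sign of each particle flips at rate one, independently over the sites, and holes remain holes. Thus a sign $a$ has become $b$ at time $t>0$ with probability
\[
\frac{1+ab\,e^{-2t}}{2}=\frac{e^{h^tab}}{2\cosh h^t},\qquad h^t:=\artanh(e^{-2t}).
\]
The function $t\mapsto h^t$ decreases from $\infty$ to $0$. We write $\sigma$ for the configuration at time zero (the first layer) and $\eta$ for the configuration at time $t$ (the second layer). If $\sigma$ has law $\mu\in\G$, then $\mu_t$ denotes the law of $\eta$. We use the notion of badness of \cite{BKK}.

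\begin{definition}\label{def:bad}
A configuration $\eta$ is \emph{bad} for $\mu_t$ if there are a local function $g$ and a finite set $A\subset V$ such that
\[
\limsup_{\Lambda\nearrow V}\ \sup_{\substack{\zeta^1,\zeta^2\in\Omega\\ \Delta\supset\Lambda\text{ finite}}}
\big|\mu_t(g\,|\,\eta_{\Lambda\setminus A}\zeta^1_{\Delta\setminus\Lambda})-\mu_t(g\,|\,\eta_{\Lambda\setminus A}\zeta^2_{\Delta\setminus\Lambda})\big|>0 .
\]
Otherwise $\eta$ is \emph{good}. The set of bad configurations is denoted by $B_t$.
\end{definition}

The measure $\mu_t$ is Gibbs, that is, consistent with a quasilocal non-null specification, if and only if $B_t=\emptyset$. Indeed, a bad configuration is a point of discontinuity of every consistent specification. If there is none, the finite-volume conditional probabilities converge everywhere, and their limits form a continuous and strictly positive specification for $\mu_t$. We will see in Lemma \ref{lem:bad} that $B_t$ does not depend on $\mu\in\G$, nor on $\lambda$.

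\subsection{Results: Badness}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\beta,\lambda>0$, and let $\mu\in\G$ be a homogeneous Markov chain. Then there is a time $t_b=t_b(\mu)\in(0,\infty]$ such that
\[
\mu_t(B_t)=0\quad\text{for }t<t_b,\qquad\qquad \mu_t(B_t)=1\quad\text{for }t>t_b .
\]
Moreover,
\[
t_b<\infty\quad\Longleftrightarrow\quad\lambda>\lambda_c\quad\Longleftrightarrow\quad|\G|>1 .
\]
If $\lambda>\lambda_c$ and $t$ is large enough, then $\mu_t$-almost every configuration is bad and stays bad under every change of its signs.
\end{theorem}

For example, the condition $\lambda>\lambda_c$ reads $\lambda(1-3e^{-\beta})>9/4$ for $d=2$, and $\lambda(1-2e^{-\beta})>32/27$ for $d=3$.

\subsubsection*{Monotonicity in time}

The existence of a single transition time comes from the following statement, which holds for all Gibbs measures.

\begin{theorem}\label{thm:monotone}
Let $\mu\in\G$ and $0<t'<t$. Let $\eta'$ and $\eta$ be the states at times $t'$ and $t$ of the dynamics started from $\mu$. Then almost surely $\eta'\in B_{t'}$ implies $\eta\in B_t$. In particular $\mu_t(B_t)$ is non-decreasing in $t$.
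\end{theorem}

\subsubsection*{The transition time near the critical activity}

\begin{theorem}\label{thm:asymptotics}
Fix $d\geq2$ and $\beta$ with $d\theta>1$, and put $\eps=dp\theta-1$. As $\lambda\downarrow\lambda_c$ we have $\eps\downarrow0$ and
\[
t_b(\mu^\#)=\frac14\log\frac1{\eps}+\frac14\log\frac{d-\theta}{d(1-\theta)}+o(1).
\]
\end{theorem}

\begin{remark}
We have no closed formula for $t_b$ at general parameters. At $t=t_b$ the value of $\mu_t(B_t)$ is zero or one, but we do not decide which.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is false for general $\mu\in\G$. Take $\lambda=1$, $q\leq1/2$ and $d$ large, so that $\lambda>\lambda_c$. The decreasing function $R(z)=\big(\frac{1+(1+q)z}{1+2z}\big)^d$ satisfies $R(1/2)\leq(7/8)^d$ and $1-dz\leq R(z)\leq 1$ for $z\in[0,1]$. So $R\circ R$ has a fixed point $z\in[1/2,1]$. The values $z$ and $R(z)\leq(7/8)^d$ define a spin-flip symmetric boundary law of period two. In the corresponding Gibbs measure the expected number of grandchildren of a site within its occupied cluster is at most $2d^2(7/8)^d<1$. All clusters are then almost surely finite, and $\mu_t(B_t)=0$ for all $t$ by Lemma \ref{lem:bad}.
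\end{remark}

\subsection{Results: Goodness}

If $d\theta\leq1$, put $t_g=\infty$. If $d\theta>1$, put
\begin{equation}\label{eq:hg}
h_g=\arsinh\sqrt{\frac{d\theta-1}{1-\theta^2}}+d\,\arsinh\sqrt{\frac{\theta(d\theta-1)}{d(1-\theta^2)}},\qquad t_g=\frac12\log\coth h_g .
\end{equation}
Thus $h^{t_g}=h_g$. This is the critical field of the antiferromagnetic Ising model with coupling $-J$ on the tree, see \cite{Georgii,SST}.

\begin{theorem}\label{thm:gibbs}
Let $d\geq2$, $\beta,\lambda>0$ and $\mu\in\G$.
\begin{enumerate}
\item[\textup{(a)}] The measure $\mu_t$ is Gibbs if and only if $t\leq t_g$. For $t>t_g$ the fully occupied configurations with alternating signs are bad.
\item[\textup{(b)}] If $d\theta>1$ and $\mu$ is a homogeneous Markov chain, then $t_g<t_b(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For homogeneous Markov chains there are hence three regimes. If $d\theta\leq1$, then $\mu_t$ is always Gibbs. If $d\theta>1$ and $\lambda\leq\lambda_c$, it is Gibbs up to time $t_g$, and afterwards it is non-Gibbs with a null set of bad configurations. If $\lambda>\lambda_c$, this second period ends at the finite time $t_b>t_g$, after which almost all configurations are bad. Unlike in \cite{EEIK,BKS}, not even the plus state recovers. The reason is that a layer of holes in the conditioning hides the initial measure.
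\end{remark}

\begin{remark}
The proof of part (a) also applies to the free state of the Ising model with coupling $J$, where the vanishing boundary field takes the place of the layer of holes. The evolved free state is thus Gibbs exactly when $h^t\geq h_g$. In \cite{EEIK} the alternating configuration was shown to be bad under a sufficient condition whose optimality was left open.
\end{remark}

\section{Proofs: Badness}\label{sec:bad}

\subsection{Boundary fields and bad configurations}

We write $h=h^t$. For signs $a,b$ we have $\beta\ind_{\{ab=-1\}}=J-Jab$. So, given the second layer, the first-layer signs form an Ising model on the set $\Occ$ of occupied sites, with coupling $J$ and fields $h\eta_i$. Define
\[
\varphi(x)=\artanh(\theta\tanh x),\qquad \psi(x)=(1-\theta^2)\sinh^2x ,
\]
with $\varphi(\pm\infty)=\pm J$. Direct computation gives
\begin{equation}\label{eq:phi}
\varphi'(x)=\frac{\theta}{1+\psi(x)},\qquad \psi(\varphi(x))=\theta^2-\theta\varphi'(x),\qquad |(\log\varphi')'|\leq2 .
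\end{equation}
In particular $\varphi$ is odd, increasing, $\theta$-Lipschitz, and strictly concave on $[0,\infty)$. Summing out the first layer on the side of $i$ of an oriented edge $ij$ produces a field $f_{ij}$ at $i$. These fields obey the usual recursion
\begin{equation}\label{eq:rec}
f_{ij}=|\eta_i|\Big(h\eta_i+\sum_{k\in\partial i\setminus j}\varphi(f_{ki})\Big).
\end{equation}
Let $f^{\pm,0}_{ij}$ be $\pm\infty$ if $i$ is occupied and $0$ otherwise. Let $f^{\pm,n+1}$ be obtained by inserting $f^{\pm,n}$ into the right side of \eqref{eq:rec}. For $n\geq1$ these are local functions of $\eta$, bounded by $h+dJ$. By monotonicity $f^{+,n}\downarrow f^+$ and $f^{-,n}\uparrow f^-$, where $f^+$ is the largest and $f^-$ the smallest solution of \eqref{eq:rec}.

\begin{lemma}\label{lem:bad}
Let $\mu\in\G$ and $t>0$. Then $\eta$ is bad for $\mu_t$ if and only if $f^+_{ij}>f^-_{ij}$ for some oriented edge $ij$.
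\end{lemma}

\begin{proof}
Suppose first that $f^+=f^-$. Given $g$ and $A$, choose a ball $\Lambda_r$ which contains $A$ and the support of $g$. Let $\Delta\supset\Lambda\supset\Lambda_{r+n+1}$, the balls being concentric. Condition on the second layer $\eta_{\Lambda\setminus A}\zeta_{\Delta\setminus\Lambda}$, and in addition on the first layer outside $\Lambda_{r+n}$. By the DLR equations, the conditional expectation of $g$ is a continuous function of the fields on the finitely many edges $ij$ entering $\Lambda_r$. This function does not depend on $n,\Lambda,\Delta,\zeta$, and each of these fields lies in $[f^{-,n}_{ij},f^{+,n}_{ij}]$. The intervals shrink to points as $n\to\infty$. Averaging over the additional conditioning shows that $\eta$ is good.

Now suppose that $f^+_{ij}>f^-_{ij}$. Take $A=\{j\}$, $\Lambda=\Lambda_n(j)$ and $\Delta=\Lambda_{n+m+1}(j)$. Let $\zeta^\pm$ equal $\pm1$ on those sites on the side of $i$ whose distance from $j$ is between $n+1$ and $n+m$, and let it be $0$ elsewhere. The outer sphere of $\Delta$ is empty, so the conditional law inside does not depend on $\mu$. The fields entering $\Lambda$ on the side of $i$ equal $\pm H_m$, where $H_0=0$ and $H_{m+1}=h+d\varphi(H_m)$.

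On $[0,\infty)$ the map $x\mapsto h+d\varphi(x)$ is positive, increasing, concave and bounded. So it has a unique fixed point $H$ there, which attracts all of $[0,\infty]$. Iterating from $0$ gives $H_m\to H$, and iterating from $\infty$ gives $-H\leq f^-\leq f^+\leq H$ on all edges. Hence, as $m\to\infty$, the field on $ij$ tends to a limit which is at least $f^+_{ij}$ for $\zeta^+$, and at most $f^-_{ij}$ for $\zeta^-$. The other fields entering $j$ are the same for $\zeta^+$ and $\zeta^-$.

Let $y=\sum_{k\in\partial j}\varphi(f_{kj})$, so that $|y|\leq(d+1)J$. For large $m$ the two values of $y$ differ by at least a positive constant which is independent of $n$. The conditional probabilities of $\eta_j=1$ and of $\eta_j=-1$ are uniformly bounded away from zero. Their ratio is $\cosh(y+h)/\cosh(y-h)$, which is strictly increasing in $y$. So at least one of them changes by a fixed positive amount when $\zeta^+$ is replaced by $\zeta^-$, and $\eta$ is bad.
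\end{proof}

\subsection{Monotonicity in time and zero-one law}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Condition on $\Occ$, fix $i\in\Occ$, and put $A=\Occ\cap\Lambda_n(i)$. Consider the Ising model on $A$ with fields $h^t\eta$ and with boundary condition $\pm$ on $\Occ\setminus A$. Its magnetisation at $i$ is
\[
m^\pm_{n,t}(\eta)=\tanh\Big(h^t\eta_i+\sum_{k\in\partial i}\varphi(f^{\pm,n}_{ki})\Big),
\]
which is increasing in the signs $\eta_A$.

Let $\QQ$ be the law of $(\sigma_A,\eta'_A,\eta_A)$ when $\sigma_A$ is drawn from the zero-field Ising measure on $A$ with plus boundary condition and then evolved. Bayes' formula and the Markov property in time give
\[
m^+_{n,t}(\eta)=\QQ(\sigma_i\,|\,\eta_A),\qquad m^+_{n,t'}(\eta')=\QQ(\sigma_i\,|\,\eta'_A)=\QQ(\sigma_i\,|\,\eta'_A,\eta_A).
\]
Therefore $\QQ\big(m^+_{n,t'}(\eta')\,|\,\eta_A\big)=m^+_{n,t}(\eta)$.

We compare $\QQ$ with the true law. Under the latter, given $\eta$, the law of $\sigma_A$ is a mixture over boundary conditions of Ising measures with fields $h^t\eta$. By the FKG inequality it is stochastically dominated by the law of $\sigma_A$ under $\QQ(\,\cdot\,|\,\eta_A)$. Under both laws, given $\sigma$ and $\eta$, the signs $\eta'_k$ with $k\in A$ are independent, with weights $\exp\big(\eta'_k(h^{t'}\sigma_k+h^{t-t'}\eta_k)\big)$. This kernel is stochastically increasing in $\sigma$. Thus
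\[
\E\big(m^+_{n,t'}(\eta')\,|\,\eta\big)\leq m^+_{n,t}(\eta),\qquad\text{and likewise}\qquad \E\big(m^-_{n,t'}(\eta')\,|\,\eta\big)\geq m^-_{n,t}(\eta).
\]
So $g_{i,t}:=|\eta_i|\lim_n(m^+_{n,t}-m^-_{n,t})\geq0$ satisfies $\E(g_{i,t'}(\eta')\,|\,\eta)\leq g_{i,t}(\eta)$. By Lemma \ref{lem:bad} and \eqref{eq:rec}, a configuration is good at time $t$ exactly when $g_{i,t}=0$ for all $i$. The claim follows.
\end{proof}

For the rest of this section $\mu$ is a homogeneous Markov chain. Removing an edge leaves two \emph{branches}. Each is a copy of the rooted tree $T$, with root $o$, in which every vertex has $d$ children. Let $T_v$ consist of $v$ and its descendants, and write $f_v$ for the field on the edge from $v$ to its parent. Sums and products over $w$ run over the children of the vertex under consideration.

For $a=\pm1$ let $\PP_a$ be the law of both layers on $T$ given $\sigma_o=a$. A \emph{stationary field} is a family $X_v=X(\eta_{T_v})$, $v\in T$, given by one bounded measurable function $X$ which vanishes when the root is empty. Examples are $f^\pm$ and $f^{\pm,n}$ for $n\geq1$. We identify $X$ with $X_o$ and put
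\[
\Emax X=\max_{a=\pm1}\E_aX,\qquad \Emin X=\min_{a=\pm1}\E_aX .
\]
The next lemma contains the zero-one law of \cite{BKK}.

\begin{lemma}\label{lem:01}
If a stationary field $X$ satisfies $\Emax X>0$, then $\mu_t$-almost surely it is positive at the root of some branch. In particular $\mu_t(B_t)=1$ if $\Emax(f^+-f^-)>0$, and $\mu_t(B_t)=0$ otherwise.
\end{lemma}

\begin{proof}
Choose $a$ with $\PP_a(X>0)>0$. Given the first layer on a ball, the branches attached to it are independent. Each of them has $X>0$ with probability at least $\min_bP(b,a)\,\PP_a(X>0)>0$. The number of these branches tends to infinity with the radius, which proves the first claim. The second follows from Lemma \ref{lem:bad}, since there are only countably many edges.
\end{proof}

\subsection{The threshold in equilibrium and in zero field}\label{subsec:threshold}

\begin{proof}[Proof of Proposition \ref{prop:static}]
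By \eqref{eq:p}, condition (ii) is equivalent to $\xi\,(d-1-(d+1)q)>1$. By \eqref{eq:bl},
\[
\lambda=\xi\Big(\frac{1+2\xi}{1+(1+q)\xi}\Big)^d
\]
is strictly increasing in $\xi$. If $d\theta>1$, it equals $\lambda_c$ at $\xi=1/(d-1-(d+1)q)$. So (i) and (ii) are equivalent.

The specification is attractive for the order $-1<0<1$. Hence $\G$ has a largest and a smallest element. They are extremal and automorphism invariant, so they are homogeneous Markov chains \cite[Theorem 12.6]{Georgii}. They differ exactly when $|\G|>1$. Since the symmetric solution of \eqref{eq:bl} is unique, (iii) and (iv) are equivalent.

As (i) implies (iii) by \cite{KKR}, it remains to deduce (i) from (iii). We start with the substitution used in \cite{KKR}. Write $z_+=u^d$, $z_-=v^d$, $\lambda=\alpha^d$ and $S=1+u^d+v^d$, where we may assume $u>v$. Then \eqref{eq:bl} reads
\[
(\alpha-u)S=\alpha(1-q)v^d,\qquad(\alpha-v)S=\alpha(1-q)u^d .
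\]
It follows that $\alpha(u^d-v^d)=u^{d+1}-v^{d+1}$ and $(u-v)S=(1-q)(u^{d+1}-v^{d+1})$. Now put $u=re^s$, $v=re^{-s}$ and $N_k=\sinh(ks)/\sinh s$. Since $u^d+v^d=r^d(N_{d+1}-N_{d-1})$, the two identities become $\alpha=rN_{d+1}/N_d$ and $r^{-d}=N_{d-1}-qN_{d+1}$. Hence
\begin{equation}\label{eq:param}
\frac1\lambda=\frac{N_{d-1}N_d^d}{N_{d+1}^d}\,\Big(1-q\,\frac{N_{d+1}}{N_{d-1}}\Big).
\end{equation}
The logarithmic derivative of $N_k$ in $s$ is $\ell(k)-\ell(1)$, where $\ell(k)=k\coth(ks)$ is strictly increasing and convex in $k>0$. So the second factor in \eqref{eq:param} is decreasing in $s$. The first factor has logarithmic derivative
\[
\ell(d-1)-\ell(1)-d\big(\ell(d+1)-\ell(d)\big)\leq-2\big(\ell(d+1)-\ell(d)\big)<0 .
\]
Both factors are positive at the given $s>0$. Thus $1/\lambda$ is strictly smaller than the limit of \eqref{eq:param} as $s\downarrow0$, which is $(1+1/d)^{-d}(d-1-(d+1)q)$. This is (i).
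\end{proof}

Let $Z^n$ and $Z$ denote the fields $f^{+,n}$ and $f^+$ for $h=0$. They are non-negative and depend only on $\Occ$. Part (a) of the next lemma is the familiar fact that on trees the influence of the boundary is largest in zero field \cite{BKMP}. For $\mu^\#$, part (b) is a case of the result of Lyons \cite{Lyons}. We include the short proofs.

\begin{lemma}\label{lem:zero}
\textup{(a)} For all $h$ and $\eta$ we have $f^+-f^-\leq2Z$. \textup{(b)} We have $\Emax Z>0$ if and only if $\lambda>\lambda_c$.
\end{lemma}

\begin{proof}
(a) Since $\varphi'$ is even and decreasing on $[0,\infty)$, we have $\varphi(x)-\varphi(y)\leq2\varphi(\frac{x-y}2)$ for $x\geq y$. By induction $f^{+,n}-f^{-,n}\leq2Z^n$.

(b) First let $\mu=\mu^\#$, so that the law of $Z$ under $\PP_a$ does not depend on $a$. If $\E_aZ>0$, then $\E_aZ=dp\,\E_a\varphi(Z)<dp\theta\,\E_aZ$, so $dp\theta>1$. Conversely, suppose that $dp\theta>1$. For $x,y\geq0$ we have $1-\tanh(x+y)\leq(1-\tanh x)(1-\tanh y)$. Hence $e_n=\E_a\tanh Z^n$ satisfies
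\[
e_0=1,\qquad e_{n+1}\geq1-(1-p\theta e_n)^d .
\]
The increasing map on the right has a fixed point in $(0,1)$, which bounds all $e_n$ from below. So $\E_aZ>0$. By Proposition \ref{prop:static} this proves (b) for $\mu^\#$.

If $\mu\neq\mu^\#$, then $z_+\neq z_-$ and $\lambda>\lambda_c$. The mean spin $\mu(\sigma_i)$ is a positive multiple of $(z_+-z_-)(1+z_++z_-)$, so it is not zero. On the other hand, conditioning on $\Occ$ and on the spins outside a large ball gives $|\mu(\sigma_i)|\leq\mu\big(\tanh\sum_{k\in\partial i}\varphi(Z_{ki})\big)$. So $\Emax Z>0$.
\end{proof}

\subsection{Stability under small fields}

Fix $h\geq0$ and a stationary field $X$ which solves \eqref{eq:rec}. Let $\C_L$ be the set of vertices at depth $L$ which are joined to $o$ by an occupied path, endpoints included. For $y=(y_v)_{v\in\C_L}$ let $F_L(y)$ be the field at $o$ obtained by running \eqref{eq:rec} from the values $y$ at depth $L$. For $v\in\C_L$ put
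\[
D_v=\partial_vF_L(X)=\prod_{o<u\leq v}\varphi'(X_u),\qquad\text{and let}\qquad \chi_L(a)=\E_a\sum_{v\in\C_L}D_v .
\]
The product runs over the path from $o$ to $v$, with $o$ excluded. The point of the following lemma is that $\Gamma$ does not depend on $L$.

\begin{lemma}\label{lem:response}
Let $|X|\leq K$. There are constants $\Gamma=\Gamma(K,\theta)$ and $C_L=C_L(K,\theta,d)$ such that the following holds for all $L\geq1$ and $a=\pm1$.
\begin{enumerate}
\item[\textup{(a)}] Every stationary field $G\geq0$ satisfies $\E_a\sum_{v\in\C_L}D_vG_v\geq\Gamma^{-1}\chi_L(a)\,\Emin G$.
\item[\textup{(b)}] If $Y^\pm$ are stationary fields with $-K\leq Y^-\leq X\leq Y^+\leq K$, and $G=Y^+-Y^-$, then
\[
\Gamma^{-1}\chi_L(a)\,\Emin G-C_L(\Emax G)^2\leq\E_a\big(F_L(Y^+)-F_L(Y^-)\big)\leq\Gamma\chi_L(a)\,\Emax G+C_L(\Emax G)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the single coordinate $y_v$ within $[-K,K]$ changes the field at the $k$-th ancestor of $v$ by at most $2K\theta^k$. By the last bound in \eqref{eq:phi}, it therefore changes $\partial_vF_L(y)$ by a factor of at most $\gamma:=\exp(4K/(1-\theta))$. Let $W_v$ be the value of $\partial_vF_L$ at the point $X$ with its $v$-th coordinate replaced by $0$. Then $\gamma^{-1}D_v\leq W_v\leq\gamma D_v$.

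Condition on the first layer up to depth $L$ and on the second layer up to depth $L-1$. This determines $\C_L$ and $F_L$. The configurations on the trees $T_v$, $v\in\C_L$, are then independent, with laws $\PP_{\sigma_v}$. Since $W_v$ does not depend on the configuration on $T_v$, it is conditionally independent of $G_v$. Hence
\begin{equation}\label{eq:W}
\gamma^{-1}\chi_L(a)\,\Emin G\leq\E_a\sum_{v\in\C_L}W_vG_v\leq\gamma\,\chi_L(a)\,\Emax G .
\end{equation}
This gives (a) with $\Gamma=\gamma^2$.

For (b), let $y$ lie on the segment from $Y^-$ to $Y^+$, so that $|y_u-X_u|\leq G_u$ for all $u\in\C_L$. The second derivatives of $F_L$ are bounded by a deterministic constant $C_L'$. We first move $y_v$ to $0$, and then move the other coordinates to $X$. This gives
\[
\gamma^{-1}\Big(W_v-C'_L\sum_{u\neq v}G_u\Big)\leq\partial_vF_L(y)\leq\gamma\Big(W_v+C'_L\sum_{u\neq v}G_u\Big).
\]
Multiply by $G_v$, sum over $v$, integrate along the segment, and take expectations. For $u\neq v$ the conditional expectation of $G_uG_v$ is at most $(\Emax G)^2$. Together with \eqref{eq:W} this proves (b), with $C_L=\gamma d^{2L}C'_L$.
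\end{proof}

\begin{proposition}\label{prop:stable}
Suppose that $\Emax Z>0$. Then for all sufficiently small $h>0$ there is a stationary field $Y$, depending only on $\Occ$, such that $\Emax Y>0$ and
\begin{equation}\label{eq:Y}
Y_v=|\eta_v|\Big(-h+\sum_w\varphi(Y_w)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:response} for the zero-field recursion, with $X=Z$ and $K=1+dJ$.

\emph{Step 1 -- The susceptibility is finite.} Define
\[
G_v=|\eta_v|\sum_w\big(\varphi(Z_w)-Z_w\varphi'(Z_w)\big).
\]
By strict concavity each summand is non-negative, and it is positive if $Z_w>0$. Since $P$ is strictly positive and $\Emax Z>0$, we get $\Emin G>0$. At an occupied site $v$ we have $Z_v=G_v+\sum_w\varphi'(Z_w)Z_w$. Iterating this identity yields
\[
dJ\geq Z_o\geq\sum_{L\geq1}\sum_{v\in\C_L}D_vG_v .
\]
By Lemma \ref{lem:response}(a), $\sum_L\chi_L(a)<\infty$ for both values of $a$. We fix $L$ such that $\Gamma\chi_L(a)\leq1/2$ for $a=\pm1$.

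\emph{Step 2 -- The perturbation stays small.} Let $h\leq1$. Put $Y^0=Z$, and obtain $Y^{k+1}$ by inserting $Y^k$ into the right side of \eqref{eq:Y}. These fields are bounded by $K$. Since $Y^1\leq Y^0$, they decrease to a solution $Y$ of \eqref{eq:Y}. As $\varphi$ is $1$-Lipschitz, we have $Y_o^{k+L}\geq F_L(Y^k)-d^Lh$. Applying Lemma \ref{lem:response}(b) to the pair $Y^k\leq Z$, we find that $\delta_k=\Emax(Z-Y^k)$ satisfies
\[
\delta_0=0,\qquad\delta_{k+L}\leq\tfrac12\delta_k+C_L\delta_k^2+d^Lh .
\]
If $16\,C_Ld^Lh\leq1$, induction gives $\delta_{kL}\leq4d^Lh$ for all $k$. Therefore $\Emax Y\geq\Emax Z-4d^Lh$, which is positive for small $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:01} and Theorem \ref{thm:monotone}, the function $t\mapsto\mu_t(B_t)$ is non-decreasing with values in $\{0,1\}$. This defines $t_b$. We have $t_b\geq t_g>0$ by Theorem \ref{thm:gibbs}(a), whose proof below does not use the present theorem.

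If $\lambda\leq\lambda_c$, then Lemma \ref{lem:zero} gives $f^+=f^-$ almost surely for every $t$. So $t_b=\infty$.

If $\lambda>\lambda_c$, then $\Emax Z>0$, and for all large $t$ Proposition \ref{prop:stable} applies with $h=h^t$. By Lemma \ref{lem:01}, almost surely there is a branch whose root $v$ has $Y_v>0$. This is a property of $\Occ$ alone. Whatever the signs on $\Occ$, comparison of \eqref{eq:rec} with \eqref{eq:Y} shows by induction that $f^{+,n}\geq Y$ and $f^{-,n}\leq-Y$ for all $n$. Thus $f^+_v>0>f^-_v$, and the configuration is bad by Lemma \ref{lem:bad}. So $t_b<\infty$. The equivalence with $|\G|>1$ is part of Proposition \ref{prop:static}.
\end{proof}

\section{Proofs: Goodness}\label{sec:good}

Let $\Phi$ be the odd function with $\Phi'=1/(1+d\theta+\psi)$. Up to a constant factor this is the change of variables of \cite{SST}, written in terms of fields. For $x_1,\dots,x_d\in\mathbb R$ and either choice of sign, put
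\[
y=\pm h+\sum_{k=1}^d\varphi(x_k),\qquad c_k=\frac{\partial\Phi(y)}{\partial\Phi(x_k)}=\frac{\Phi'(y)\varphi'(x_k)}{\Phi'(x_k)}>0 .
\]
If $d\theta>1$, let $x_*>0$ solve $d\varphi'(x_*)=1$, and let $u_*=\varphi(x_*)$. By \eqref{eq:phi},
\begin{equation}\label{eq:star}
\psi(x_*)=d\theta-1,\qquad\psi(u_*)=\theta^2-\theta/d,\qquad\text{and hence}\qquad h_g=x_*+du_* .
\end{equation}

\begin{lemma}\label{lem:contract}
If $d\theta\leq1$ and $h>0$, then $\sum_kc_k<1$. If $d\theta>1$ and $h\geq h_g$, then $\sum_kc_k\leq1$. In the latter case equality is only possible if $|y|=|x_1|=\dots=|x_d|=x_*$, and then $c_k=1/d$ for all $k$.
\end{lemma}

\begin{proof}
Write $u_k=\varphi(x_k)$. By \eqref{eq:phi},
\[
c_k=\Phi'(y)\,\theta\big(1+d\varphi'(x_k)\big)=\Phi'(y)\big(\theta+d\theta^2-d\psi(u_k)\big).
\]
Summing over $k$ gives
\begin{equation}\label{eq:identity}
1-\sum_kc_k=\Phi'(y)\Big(\psi(y)+d\sum_k\psi(u_k)-(d^2\theta^2-1)\Big).
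\end{equation}
Note that $|y|+\sum_k|u_k|\geq h$. So the bracket is positive if $d\theta\leq1$ and $h>0$.

Now let $d\theta>1$. By \eqref{eq:star} we have $\psi(x_*)+d^2\psi(u_*)=d^2\theta^2-1$. Differentiating the first two identities in \eqref{eq:phi} gives $\psi'(\varphi(x))=\varphi'(x)\psi'(x)$, so $d\psi'(u_*)=\psi'(x_*)$. The function $\psi$ is even and strictly convex. We bound $\psi(|y|)$ from below by the tangent at $x_*$, and each $\psi(|u_k|)$ by the tangent at $u_*$. The bracket in \eqref{eq:identity} is then at least
\[
\psi'(x_*)\Big(|y|+\sum_k|u_k|-x_*-du_*\Big)\geq\psi'(x_*)(h-h_g)\geq0 .
\]
Equality requires $|y|=x_*$ and $|u_k|=u_*$ for all $k$. In that case $c_k=\varphi'(x_*)=1/d$.
\end{proof}

Put $G_v=\Phi(f_v^+)-\Phi(f_v^-)\geq0$. Let $v$ be occupied, with children $w_1,\dots,w_d$. For $\tau\in[0,1]$ define $x_k(\tau)$ by $\Phi(x_k(\tau))=\Phi(f^-_{w_k})+\tau G_{w_k}$. An empty child simply has $x_k(\tau)=0$. Then
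\begin{equation}\label{eq:interpolate}
G_v=\int_0^1\sum_kc_k(x(\tau))\,G_{w_k}\,\dd\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}(a)]
Let $t\leq t_g$, so that Lemma \ref{lem:contract} applies. As a function of the configuration on $T$, the gap $G_o$ is a decreasing limit of local functions. It is therefore upper semicontinuous, and it attains its maximum $M$ over all configurations. Suppose that $M>0$, and take a maximising configuration. By \eqref{eq:interpolate} some $G_{w_k}$ is positive, so $x_k(\tau)$ is strictly increasing. By Lemma \ref{lem:contract}, $\sum_kc_k(x(\tau))<1$ for all but finitely many $\tau$. As all $G_{w_k}$ are at most $M$, \eqref{eq:interpolate} gives $M<M$. Hence $M=0$, and $B_t=\emptyset$ by Lemma \ref{lem:bad}.

Now let $t>t_g$, so that $0<h<h_g$. The bounded decreasing map $R(y)=h-d\varphi(y)$ has a unique fixed point $y_0$. Since $y_0+d\varphi(y_0)=h<x_*+d\varphi(x_*)$, we have $0<y_0<x_*$, and hence $R'(y_0)<-1$. So $y_0$ is a repelling fixed point of the bounded increasing map $R\circ R$, which must then have another fixed point $y_1>y_0$. Let $\eta$ be fully occupied with alternating signs. Every fixed point $y$ of $R\circ R$ gives a solution of \eqref{eq:rec}, namely $f_{ij}=y$ if $\eta_i=1$ and $f_{ij}=-R(y)$ if $\eta_i=-1$. Thus $f^+\neq f^-$, and $\eta$ is bad.
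\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}(b)]
Let $\bar p=\max_{a=\pm1}(1-P(a,0))<1$, and choose $\delta>0$ with $(1+2\delta)\bar p<1$. Regard $A=\sum_kc_k$ and $M=\max_kc_k$ as functions of the sign and of $x\in[-K,K]^d$, where $K=h_g+dJ$.

First take $h=h_g$. By Lemma \ref{lem:contract} we have $A\leq1$ everywhere, and $A<1$ on the compact set where $dM\geq1+\delta$. So there is an exponent $r>1$ such that $dMA^{r-1}\leq1+\delta$ everywhere. By uniform continuity, $dMA^{r-1}\leq1+2\delta$ holds everywhere for some $h<h_g$. For this $h$, \eqref{eq:interpolate} and Jensen's inequality give
\[
G_v^r\leq\int_0^1A^{r-1}\sum_kc_kG_{w_k}^r\,\dd\tau\leq\frac{1+2\delta}{d}\sum_kG_{w_k}^r .
\]
Taking expectations yields $\Emax G^r\leq(1+2\delta)\bar p\,\Emax G^r$, so $G=0$ almost surely. Thus $\mu_t(B_t)=0$ for some $t>t_g$, and $t_b>t_g$.
\end{proof}

\section{Proofs: The transition time near the critical activity}\label{sec:asymptotics}

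Here $\mu=\mu^\#$, the repulsion is fixed with $d\theta>1$, and $\lambda\downarrow\lambda_c$. Then $\eps=dp\theta-1\downarrow0$ and $p\to1/(d\theta)<1$. Moreover
\begin{equation}\label{eq:kappa}
dp\theta^2\to\theta<1,\qquad 1+\frac{(d-1)p\theta^2}{1-dp\theta^2}\to\frac1\kappa,\qquad\text{where }\kappa:=\frac{d(1-\theta)}{d-\theta}.
\end{equation}
A global spin flip exchanges $\PP_+$ with $\PP_-$, and $f^{+,n}$ with $-f^{-,n}$. In the two lemmas below, $t$ and $h=h^t$ vary with $\lambda$.

\begin{lemma}\label{lem:lower}
If $h\to0$ and $\mu_t(B_t)=0$, then $h^2\geq(1-o(1))\kappa\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1 -- The response is bounded.} Let $X=f^+$, which equals $f^-$ almost surely. The numbers $\delta_n=\E_a(f^{+,n}-f^{-,n})$ do not depend on $a$. They are positive and decrease to $0$. Lemma \ref{lem:response}(b) with $Y^\pm=f^{\pm,n}$ gives
\[
\delta_n\geq\delta_{n+L}\geq\Gamma^{-1}\chi_L(+)\,\delta_n-C_L\delta_n^2 .
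\]
Dividing by $\delta_n$ and letting $n\to\infty$, we get $\chi_L(+)\leq\Gamma$ for all $L$.

Fix a path $o=v_0,\dots,v_L$ leading away from the root. Let $\E^*$ denote expectation under $\PP_+$ conditioned on this path being occupied. By Jensen's inequality and \eqref{eq:phi},
\begin{equation}\label{eq:jensen}
\Gamma\geq\chi_L(+)=(dp)^L\,\E^*\prod_{k=1}^L\varphi'(X_{v_k})\geq(1+\eps)^L\exp\Big(-\sum_{k=1}^L\E^*\psi(X_{v_k})\Big).
\end{equation}

\emph{Step 2 -- The fields along the path are small.} Let $X^n$ be the $n$-th iterate of \eqref{eq:rec} started from $0$. It lies between $f^{-,n}$ and $f^{+,n}$, so $X^n\to X$ boundedly and almost surely. Given $\Occ$, the first-layer signs on a cluster form a symmetric Markov chain with correlation $\theta$, by \eqref{eq:p}. So for an occupied site $v$, the quantity $2X_v^n$ is the log-likelihood ratio of $\sigma_v=1$ against $\sigma_v=-1$, given the second layer on the first $n$ generations of $T_v$. Similarly, for a child $w$ of $v$, the quantity $2\varphi(X^n_w)$ is the log-likelihood ratio for $\sigma_v$ given the first $n$ generations of $T_w$.

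Any such log-likelihood ratio $2U$ satisfies $\E(e^{-2U}|\,\Occ,\sigma_v=1)=1$. By spin-flip symmetry this implies
\[
\E(e^{2U}|\,\Occ,\sigma_v=1)=1+\E(4\sinh^2U\,|\,\Occ).
\]
Put $S_v^n=\E(4\sinh^2X_v^n\,|\,\Occ)$. Given $\Occ$ and $\sigma_v$, the terms in \eqref{eq:rec} are independent. Also $\sinh^2\varphi(x)\leq\theta^2\sinh^2x$. Therefore
\begin{equation}\label{eq:S}
1+S_v^{n+1}\leq(1+4\sinh^2h)\prod_w(1+\theta^2S_w^n).
\end{equation}
By \eqref{eq:kappa}, for small $h$ the equation $1+S=(1+4\sinh^2h)(1+p\theta^2S)^d$ has a positive solution
\[
S=(1+o(1))\,\frac{4h^2}{1-dp\theta^2}.
\]
Since $S^0=0$, \eqref{eq:S} gives $\E_+S_o^n\leq S$ for all $n$. Now put $A=(1+4\sinh^2h)(1+p\theta^2S)^{d-1}$, and let $S^*$ solve $1+S^*=A(1+\theta^2S^*)$. Then $S^*\geq S$. Under $\E^*$, each $v_k$ with $k<L$ has one child which is surely occupied and $d-1$ unconditioned children. So \eqref{eq:S} gives $\E^*S^n_{v_k}\leq S^*$ for all $k$, by induction on $n$. Letting $n\to\infty$ and using \eqref{eq:kappa},
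\[
\E^*\psi(X_{v_k})\leq\frac{1-\theta^2}4\,S^*=(1+o(1))\,\frac{h^2}{\kappa},
\]
uniformly in $k$ and $L$. Letting $L\to\infty$ in \eqref{eq:jensen} gives $\log(1+\eps)\leq(1+o(1))h^2/\kappa$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\mu_t(B_t)=1$, then $h^2\leq(1+o(1))\kappa\eps$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:gibbs} we have $h<h_g$, so all fields are bounded uniformly in $\lambda$. The number $\delta=\E_a(f^+-f^-)$ is positive and does not depend on $a$. Define probability measures $\pi_+$ and $\pi_-$, which are reflections of each other, by
\[
\pi_a(g)=\frac1\delta\,\E_a\int_{f^-_o}^{f^+_o}g(x)\,\dd x .
\]

\emph{Step 1 -- A distributional equation.} Let $w_1,\dots,w_d$ be the children of $o$, and put $U_k=\sum_{l<k}\varphi(f^+_{w_l})+\sum_{l>k}\varphi(f^-_{w_l})$. Raising the fields of the children one at a time gives
\[
\int_{f^-_o}^{f^+_o}g(x)\,\dd x=\sum_{k=1}^d\int_{f^-_{w_k}}^{f^+_{w_k}}g\big(h\eta_o+U_k+\varphi(x)\big)\varphi'(x)\,\dd x .
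\]
We take expectations and write $\rho=dp$. By \eqref{eq:p} and the independence of $\eta_o$ and the branches under $\PP_a$,
\begin{equation}\label{eq:pi}
\pi_a(g)=\frac1d\sum_{k=1}^d\sum_{b=\pm1}\frac{1+ab\theta}2\int\E_a\,g\big(h\eta_o+U_k+\varphi(x)\big)\,\rho\,\varphi'(x)\,\pi_b(\dd x).
\end{equation}
The choice $g=1$ shows that $\rho\varphi'\pi_b$ is a probability measure. Equivalently,
\begin{equation}\label{eq:mass}
\pi_b(\theta-\varphi')=\eps/\rho .
\end{equation}
So \eqref{eq:pi} represents $\pi_a$ as a mixture of laws of sums of independent terms. We will repeatedly use that the variance of a mixture is at least the average of the variances.

\emph{Step 2 -- Tightness.} On bounded sets $\theta-\varphi'(x)$ is at least a positive multiple of $x^2$. So $\pi_a(x^2)=O(\eps)$ by \eqref{eq:mass}. By \eqref{eq:pi} and $d\geq2$, the variances under $\PP_a$ of $h\eta_o$ and of $\varphi(f^\pm_{w_1})$ are then $O(\eps)$ as well. The first of these is $h^2(1-\tanh^2h)$, so $h^2=O(\eps)$. The variable $\varphi(f^\pm_{w_1})$ vanishes with probability at least $1-p$, so its second moment is at most its variance divided by $1-p$. It follows that $\E_b(f^\pm)^2=O(\eps)$ for $b=\pm1$.

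\emph{Step 3 -- The linear limit.} Let $\kappa'$ be any limit point of $h^2/\eps$. Pass to a subsequence along which $h^2/\eps\to\kappa'$, and along which the laws of $f^\pm/\sqrt\eps$ under $\PP_b$ and of $x/\sqrt\eps$ under $\pi_b$ converge weakly. The limit laws have finite second moments. They satisfy the distributional form of \eqref{eq:rec}, and \eqref{eq:pi}, with the following changes: $\varphi(x)$ becomes $\theta x$, the density $\rho\varphi'$ becomes $1$, the term $h\eta_o$ becomes $\sqrt{\kappa'}$ times a fair sign, and $p=1/(d\theta)$.

Let $V_1$ be the smallest variance among the four limit laws of $f^\pm/\sqrt\eps$. Let $V_2$ be the common variance of the two limit laws obtained from $\pi_\pm$. The limiting equations give
\[
V_1\geq\kappa'+dp\theta^2V_1,\qquad V_2\geq\kappa'+(d-1)p\theta^2V_1+\theta^2V_2 .
\]
By \eqref{eq:kappa} this implies $(1-\theta^2)V_2\geq\kappa'/\kappa$. On the other hand, the non-negative functions $\eps^{-1}\big(\theta-\varphi'(\sqrt\eps\,x)\big)$ converge locally uniformly to $\theta(1-\theta^2)x^2$. Since $1/\rho\to\theta$, Fatou's lemma and \eqref{eq:mass} give $(1-\theta^2)V_2\leq1$. Hence $\kappa'\leq\kappa$.
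\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
Let $h_b=h^{t_b}$. By Theorem \ref{thm:main} we have $\mu_t(B_t)=1$ for $h<h_b$ and $\mu_t(B_t)=0$ for $h>h_b$. Lemma \ref{lem:upper} with $h=(1-\eps)h_b$ gives $h_b^2\leq(1+o(1))\kappa\eps$, and in particular $h_b\to0$. Lemma \ref{lem:lower} with $h=(1+\eps)h_b$ then gives the matching lower bound. Thus $e^{-4t_b}=\tanh^2h_b=(1+o(1))\kappa\eps$, which is the claim.
\end{proof}

\end{document}
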